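\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\epf}{\hspace{2mm}{\small$\diamondsuit$}\medskip}

\begin{document}

\title{Reducible And Finite Dehn Fillings Via Group Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyer, Gordon and Zhang proved that a reducible and a finite filling slope of a hyperbolic knot manifold are at distance at most one, by excluding the one case left open by Boyer, Culler, Shalen and Zhang. We give a short proof in which that case is excluded by comparing the fundamental classes of the two fillings in $H_3(S_4)$.
\end{abstract}

By a {\it knot manifold} we mean a compact, connected, orientable $3$-manifold $M$ bounded by a single torus. It is {\it hyperbolic} when its interior carries a complete, finite-volume hyperbolic structure. For slopes $\alpha,\beta$ on $\partial M$, write $M(\alpha)=M\cup V_\alpha$ for the Dehn filling along $\alpha$, with filling solid torus $V_\alpha$, and write $\Delta(\alpha,\beta)$ for the {\it distance}, that is, the geometric intersection number. Call $\alpha$ {\it reducible} if $M(\alpha)$ is, and {\it cyclic} or {\it finite} if $\pi_1(M(\alpha))$ is. For hyperbolic $M$, the classical bounds on the distance between such slopes include the following:
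\begin{itemize}
\item $\Delta(\alpha,\beta)\le 1$ for two cyclic slopes \cite{CGLS};
\item $\Delta(\alpha,\beta)\le 1$ for two reducible slopes \cite{GL};
\item $\Delta(\alpha,\beta)\le 1$ for a cyclic slope and a reducible slope \cite{BZ1};
\item $\Delta(\alpha,\beta)\le 3$ for two finite slopes \cite{BZ2}.
\end{itemize}
Our purpose is to give a simpler proof of the bound for a finite slope and a reducible slope, which is due to Boyer, Gordon and Zhang \cite{BGZ}.

\begin{thm}\label{main}
If $\alpha$ is a finite slope and $\beta$ is a reducible slope on the boundary of a hyperbolic knot manifold, then $\Delta(\alpha,\beta)\le 1$.
\end{thm}

\noindent Distance one does occur; see \cite[Example 7.8]{BZ1} and \cite{K}.

We start from the same earlier theorem as \cite{BGZ}, and we do not reprove it. Here $L_p$ is a lens space with fundamental group $\Z/p$, and $O^*$ is the binary octahedral group. Recall that $O^*$ has order $48$, centre $\{\pm1\}$ and abelianisation $\Z/2$, and that $O^*/\{\pm1\}\cong S_4$.

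\begin{thm}[{\cite[Theorem 1.1]{BCSZ}}]\label{reduction}
Under the hypotheses of Theorem \ref{main}, $\Delta(\alpha,\beta)\le 2$. If equality holds, then the knot manifold $M$ satisfies
$$H_1(M)\cong\Z\oplus\Z/2,\qquad M(\beta)\cong L_2\#L_3,\qquad \pi_1(M(\alpha))\cong O^*\times\Z/j$$
for some $j\ge 1$.
\end{thm}

The case of equality was left open in \cite{BCSZ}, and all of \cite{BGZ} is devoted to it. There, Culler-Shalen seminorms are used to find an essential four-punctured sphere in $M$, from which an involution of $M$ is constructed. The quotient tangle is then analysed with the help of the orbifold theorem, the cyclic surgery theorem and the knot complement theorem.

Our argument needs only Theorem \ref{reduction} and textbook algebraic topology. We first show that one homomorphism $\pi_1(M)\to S_4$ extends over both fillings, so that each filling determines a class in $H_3(S_4)$. The class of $M(\beta)$ is killed by $6$, and the difference of the two classes is killed by $2$. But the class of $M(\alpha)$ is not killed by $6$.

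Some of the ingredients have precedents. The conclusion of Lemma \ref{peripheral} below is contained in Lemma 3 of the arXiv version of \cite{BGZ}, where it is obtained from seminorms, and the $S_3$ quotient and mod $2$ duality appear in the proof of Lemma 4 there. The image of the fundamental class in group homology is used as a surgery invariant by Cochran, Gerges and Orr \cite{CGO}. Lemma \ref{difference} is an elementary analogue of the comparison of Chern-Simons invariants of Dehn fillings, as in the work of Kirk and Klassen \cite{KK}. We are not aware of an earlier application of these invariants to Theorem \ref{main}.

\medskip

Suppose from now on that Theorem \ref{main} fails for $M,\alpha,\beta$. Then $\Delta(\alpha,\beta)=2$, and the three isomorphisms of Theorem \ref{reduction} hold. We place the base point on $\partial M$ and regard $\alpha$ and $\beta$ as primitive elements of $\pi_1(\partial M)=H_1(\partial M)$. Put
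$$\Gamma=\pi_1(M(\alpha))=O^*\times\Z/j,\qquad Z=\{\pm1\}\times\Z/j .$$
The finite group $\Gamma$ acts freely on the universal cover of $M(\alpha)$, which is a homotopy $3$-sphere, so its abelian subgroups are cyclic \cite[\S VI.9]{Br}. Hence the central subgroup $Z$ is cyclic and {\it $j$ is odd}. Let $\rho$ be the epimorphism
$$\pi_1(M)\longrightarrow\Gamma\longrightarrow\Gamma/Z\cong S_4 .$$
By construction $\rho(\alpha)=1$.

\begin{lemma}\label{peripheral}
$\rho(\beta)=1$.
\end{lemma}

\pf We apply the usual ``half lives, half dies'' principle twice. Let $A$ be $\Z/2$ or $\Z/3$, with $\pi_1(M)$ acting through a homomorphism to $\{\pm1\}$ which is trivial on $\pi_1(\partial M)$. As $A$ is self-dual, Poincar\'e-Lefschetz duality identifies the second map of the exact sequence
$$H^1(M;A)\longrightarrow H^1(\partial M;A)\longrightarrow H^2(M,\partial M;A)$$
with the transpose of the first. The two maps therefore have equal rank, and the middle term has dimension two. Thus
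\begin{equation}\label{half}
H^1(M;A)\longrightarrow H^1(\partial M;A)=\mathrm{Hom}(H_1(\partial M),A)\quad\text{has rank one.}
\end{equation}

First take $A=\Z/2$. Since $H^1(M;\Z/2)$ has dimension two, (\ref{half}) provides a non-trivial homomorphism $\epsilon:\pi_1(M)\to\{\pm1\}$ which is trivial on $\pi_1(\partial M)$. It factors through both $\Gamma$ and $\pi_1(M(\beta))\cong\Z/2*\Z/3$. Each of these two groups maps onto $S_3$, so there are epimorphisms
$$\sigma_\alpha,\sigma_\beta:\pi_1(M)\to S_3\qquad\text{with}\qquad\sigma_\alpha(\alpha)=\sigma_\beta(\beta)=1 .$$
The two groups have abelianisations $\Z/2j$ and $\Z/6$, so each has just one non-trivial homomorphism to $\{\pm1\}$. Consequently $\mathrm{sign}\circ\sigma_\alpha=\epsilon=\mathrm{sign}\circ\sigma_\beta$.

Next take $A=\Z/3$, with $\pi_1(M)$ acting through $\epsilon$. Viewing $S_3$ as the group of affine maps $x\mapsto\pm x+c$ of $\Z/3$, we can write
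$$\sigma_\alpha(g)(x)=\epsilon(g)x+u_\alpha(g),\qquad \sigma_\beta(g)(x)=\epsilon(g)x+u_\beta(g),$$
where $u_\alpha$ and $u_\beta$ are $1$-cocycles with values in $A$, and $u_\alpha(\alpha)=u_\beta(\beta)=0$. Suppose that both restrict to non-zero homomorphisms on $H_1(\partial M)$. By (\ref{half}) the restrictions agree up to sign, so both vanish on $\alpha$ and $\beta$. This is absurd, because $\alpha$ and $\beta$ generate a subgroup of index $2$ and $A$ has order $3$. Hence one of $\sigma_\alpha,\sigma_\beta$, call it $\sigma$, is trivial on $\pi_1(\partial M)$.

In particular $\sigma$ factors through $\Gamma$, and then through $\Gamma/Z$ because $S_3$ has trivial centre. So $\sigma=\bar\sigma\circ\rho$ for an epimorphism $\bar\sigma:S_4\to S_3$. The kernel of $\bar\sigma$ is the unique normal subgroup of order four in $S_4$, namely the Klein four-group, and it contains $\rho(\pi_1(\partial M))$. Finally, primitive classes at even distance are congruent mod $2$, so $\beta=\alpha+2\gamma$ for some $\gamma\in H_1(\partial M)$. Therefore $\rho(\beta)=\rho(\alpha)\rho(\gamma)^2=1$.
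\epf

\section{The proof of Theorem \ref{main} in the remaining case}

Homology is taken with integer coefficients. Orient $M$, and give both fillings the orientation which extends that of $M$. By Lemma \ref{peripheral}, $\rho$ factors through $\pi_1(M(\alpha))$ and through $\pi_1(M(\beta))$. It thus determines maps from the two fillings to the aspherical space $BS_4$. Let
$$c_\alpha,\ c_\beta\in H_3(BS_4)=H_3(S_4)$$
be the images of the fundamental classes $[M(\alpha)]$ and $[M(\beta)]$. The class $c_\beta$ comes from $H_3(\Z/2*\Z/3)\cong H_3(\Z/2)\oplus H_3(\Z/3)\cong\Z/6$, so
\begin{equation}\label{six}
6c_\beta=0 .
\end{equation}

\begin{lemma}\label{difference}
$2(c_\alpha-c_\beta)=0$.
\end{lemma}

\pf Attach both filling solid tori to $M$ at once, to form the $3$-complex $X=M\cup V_\alpha\cup V_\beta$ in which any two of the three pieces meet exactly in $\partial M$. Since $\rho$ kills $\alpha$ and $\beta$, it factors through $\pi_1(X)$, and so is induced by a map $f:X\to BS_4$.

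Triangulate $X$ so that the pieces are subcomplexes. Let $m,v_\alpha,v_\beta$ be their fundamental chains, with the solid tori oriented so that $\partial v_\alpha=\partial v_\beta=\partial m$. The fundamental cycles of the two fillings are $m-v_\alpha$ and $m-v_\beta$. Their difference $v_\beta-v_\alpha$ is a fundamental cycle of the lens space $L=V_\alpha\cup V_\beta$. Hence $c_\alpha-c_\beta=f_*[L]$.

Now $\pi_1(L)$ has order $\Delta(\alpha,\beta)=2$, so the universal covering $S^3\to L$ has degree $2$. Its composition with $f$ is null-homotopic, since $BS_4$ is aspherical. Thus $2f_*[L]=0$.
\epf

\begin{lemma}\label{order}
If $nc_\alpha=0$, then $|\Gamma|$ divides $n|Z|^2$.
\end{lemma}

\pf The universal cover of $M(\alpha)$ is a homotopy $3$-sphere. Therefore $\pi_2(M(\alpha))=0$, and $\pi_3(M(\alpha))$ is generated by a map $S^3\to M(\alpha)$ of degree $|\Gamma|$. We obtain $B\Gamma$ from $M(\alpha)$ by attaching a $4$-cell along this map, followed by cells of dimension at least five. So the image $c\in H_3(\Gamma)$ of $[M(\alpha)]$ has order exactly $|\Gamma|$.

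The homomorphism $H_3(\Gamma)\to H_3(\Gamma/Z)$ sends $c$ to $c_\alpha$. It is an edge homomorphism of the Lyndon-Hochschild-Serre spectral sequence
$$E^2_{p,q}=H_p(\Gamma/Z;H_q(Z))\ \Longrightarrow\ H_{p+q}(\Gamma)$$
(see \cite[\S VII.6]{Br}), so its kernel has a filtration with successive quotients $E^\infty_{0,3}$, $E^\infty_{1,2}$ and $E^\infty_{2,1}$. Because $Z$ is finite cyclic, $H_2(Z)=0$ and $H_1(Z)\cong H_3(Z)\cong Z$. The middle quotient therefore vanishes, and the other two are killed by $|Z|$. Hence the kernel is killed by $|Z|^2$.

If $nc_\alpha=0$, then $nc$ lies in this kernel, and so $n|Z|^2c=0$.
\epf

By (\ref{six}) and Lemma \ref{difference} we have $6c_\alpha=0$. Lemma \ref{order} then says that $|\Gamma|=48j$ divides $6\cdot(2j)^2=24j^2$, which forces $j$ to be even. Since $j$ is odd, we have reached a contradiction, and Theorem \ref{main} is proved.
\epf

The trefoil shows that the constants above cannot be improved. On the exterior of the right-handed trefoil, the slope $\beta=6$ yields $L_2\#L_3$ and the slope $\alpha=2$ yields a manifold with fundamental group $O^*$ \cite{Mo}. Here $\beta$ is central in the knot group, so once more $\rho(\beta)=1$. As the distance is now $4$, the argument of Lemma \ref{difference} gives only $12c_\alpha=0$, and the divisibility in Lemma \ref{order} becomes the equality $48=12\cdot2^2$.

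\end{document}
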